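\documentclass[aps,twocolumn,pra,twoside,amssymb,amsmath]{revtex4}
\usepackage{amssymb}
\usepackage{amsmath}

\newcommand{\tr}{{\rm Tr}}
\newcommand{\rank}{{\rm rank}\,}

\begin{document}
\title{All states with singlet fraction above $1-1/d$ are useful for ancilla-assisted quantum process tomography}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Lu \textit{et al.} showed by examples that an entangled state can be useless for ancilla-assisted quantum process tomography (AAQPT). We determine how entangled such a state can be. If the realigned matrix of a state $\varrho_{AB}$ has rank $r$, we prove that $\varrho_{AB}\le\lfloor\sqrt r\rfloor\,I\otimes\varrho_B$. This gives the exact maxima of the singlet fraction and of the coherent information for every rank bound. In particular, for channels on a $d$-level system, every state with singlet fraction above $1-1/d$, or with coherent information above $\log(d-1)$, is useful for AAQPT, and neither threshold can be lowered. The Schmidt number has no such threshold: for every $d\ge3$ we construct useless states of maximal Schmidt number $d$. Finally, we find the exact worst-case error amplification of the reconstruction at every singlet fraction above the threshold, and the exact threshold for states with a maximally mixed marginal.
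\end{abstract}

\maketitle

\section{Introduction}
Entanglement with an ancilla allows an unknown quantum channel to be identified from a single input state. Standard process tomography needs $d^2$ different inputs for a $d$-level system \cite{CN,PCZ}, whereas ancilla-assisted quantum process tomography (AAQPT) sends one half of a fixed bipartite state through the channel. An input whose output determines every channel is called \textit{faithful}. A state is faithful exactly when its operator Schmidt rank is $d^2$, and some separable states meet this condition \cite{DL,Alt,LJ}. (The word has an unrelated meaning in the theory of entanglement witnesses \cite{GMY}.)

Lu \textit{et al.} \cite{Lu} expressed faithfulness through the realignment operation $\mathcal R$ of entanglement detection \cite{CW,Rud}. Their main result is that entanglement does not imply faithfulness, which they proved with two families of two-qutrit states. They also asked whether all bound entangled states are unfaithful. Singh \cite{Singh} recently showed that they are not, and that a bound entangled input can be better conditioned than every separable one. Other work relates the quality of an input to its operator Schmidt coefficients \cite{CP1,Xiao,BJ}, and counts the additional preparations that an unfaithful input requires \cite{CP2}.

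These results leave a quantitative question open: \textit{how much entanglement guarantees that a state is useful for AAQPT?} For $d=2$ any amount does, because Cariello proved that states on $\mathbb C^2\otimes\mathbb C^n$ of operator Schmidt rank at most three are separable \cite{Car}. For general $d$, the best earlier guarantee we know of in terms of the singlet fraction $F$ comes from the realignment bound on $F$ \cite{Rud} and the Cauchy-Schwarz inequality. For a state of operator Schmidt rank $r$ they give
\begin{equation}\label{old}
dF\le\|\mathcal R(\varrho_{AB})\|_1\le\sqrt r .
\end{equation}
This certifies faithfulness only if $F>\sqrt{1-1/d^2}$, that is, for infidelities below about $1/(2d^2)$.

In this paper we answer the question for the singlet fraction, the coherent information and the Schmidt number. We first prove an operator inequality which gives $dF\le\lfloor\sqrt r\rfloor$, and show that this is optimal for all $r$ and $d$. The tolerable infidelity is therefore exactly $1/d$, about $2d$ times what Eq.~(\ref{old}) allows. Next we strengthen the theorem of Ref.~\cite{Lu} from entangled states to states of maximal Schmidt number, in every dimension $d\ge3$. We then derive the optimal bound on error amplification above the threshold, and the optimal threshold for inputs with a maximally mixed marginal.

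\section{A large singlet fraction is sufficient for characterizing quantum channels}
The channel acts on a system $A$ of dimension $d\ge2$, and the ancilla $B$ has finite dimension $n\ge d$. A state and its realigned matrix are written as
\begin{eqnarray}
\varrho_{AB}&=&\sum_{i,j,k,l}\varrho_{ij,kl}|i\rangle\langle j|\otimes|k\rangle\langle l|,\\
\mathcal R(\varrho_{AB})&=&\sum_{i,j,k,l}\varrho_{ij,kl}|i\rangle\langle k|\otimes|j\rangle\langle l|.
\end{eqnarray}
The operator Schmidt rank is the rank of $\mathcal R(\varrho_{AB})$, and $\varrho_{AB}$ is faithful if and only if this rank is $d^2$ \cite{DL,Alt,LJ,Lu}.

It is convenient to work with the map
\begin{equation}\label{Lambda}
\Lambda(X):=\tr_A[(X\otimes I)\varrho_{AB}].
\end{equation}
Since $\Lambda(|j\rangle\langle i|)=\sum_{k,l}\varrho_{ij,kl}|k\rangle\langle l|$, the matrix of $\Lambda$ is $\mathcal R(\varrho_{AB})^T$ up to a permutation of columns. Hence $\Lambda$ and $\mathcal R(\varrho_{AB})$ have the same rank and singular values. The map $\Lambda$ preserves Hermiticity and positivity, and $\Lambda(I)=\varrho_B$.

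The singlet fraction is
\begin{equation}
F(\varrho_{AB}):=\max_{\Phi}\langle\Phi|\varrho_{AB}|\Phi\rangle,
\end{equation}
where $|\Phi\rangle=d^{-1/2}\sum_{i=1}^d|e_i\rangle|f_i\rangle$ with orthonormal sets $\{e_i\}$ and $\{f_i\}$. The coherent information is $I_c=S(\varrho_B)-S(\varrho_{AB})$, with $S$ the von Neumann entropy.

We first show that a rank deficiency provides a measurement on $A$ with low-rank elements whose outcome is independent of $B$. The proof is the extreme-point argument behind the Barvinok-Pataki rank bound \cite{Bar,Pat}, which is also familiar from extremal measurements \cite{DLP}. Lemma 1 and Theorem 1 hold for arbitrary finite local dimensions.

\textit{Lemma 1.} Let $r=\rank\mathcal R(\varrho_{AB})$, and let $\Pi$ be the projector onto the support of $\varrho_A$. There are finitely many operators $G_a\ge0$ on $A$ and a probability distribution $\{p_a\}$ such that
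\begin{equation}\label{dec}
\sum_ap_aG_a=\Pi,\quad \Lambda(G_a)=\varrho_B,\quad \rank G_a\le\lfloor\sqrt r\rfloor .
\end{equation}

\textit{Proof.---}
Consider the closed convex set
\begin{equation}
\mathcal C=\{G\ge0:\ G=\Pi G\Pi,\ \Lambda(G)=\varrho_B\}.
\end{equation}
It contains $\Pi$, because $(\Pi\otimes I)\varrho_{AB}=\varrho_{AB}$. It is bounded, because $\tr(G\varrho_A)=\tr\Lambda(G)=1$ on $\mathcal C$ and $\varrho_A$ is positive definite on its support. Thus $\Pi$ is a finite convex combination of extreme points of $\mathcal C$.

Let $G$ be an extreme point, of rank $m$. The Hermitian operators supported on the range of $G$ form a real space of dimension $m^2$. The map $\Lambda$ sends them to Hermitian operators in its image, which form a real space of dimension $r$. If $m^2>r$, some nonzero Hermitian $X$ supported on the range of $G$ has $\Lambda(X)=0$. Then $G\pm\epsilon X\in\mathcal C$ for small $\epsilon>0$, contradicting extremality. Hence $m\le\lfloor\sqrt r\rfloor$. \hfill $\square$

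The decomposition (\ref{dec}) constrains the whole state.

\textit{Theorem 1.} Every bipartite state with $\rank\mathcal R(\varrho_{AB})=r$ satisfies
\begin{equation}\label{main}
\varrho_{AB}\le\lfloor\sqrt r\rfloor\;I\otimes\varrho_B .
\end{equation}

\textit{Proof.---}
Put $k=\lfloor\sqrt r\rfloor$ and fix a vector $|\psi\rangle$ of $AB$. Let $G$ be one of the operators in Lemma 1. Write $G=\sum_{j=1}^m|u_j\rangle\langle u_j|$ with $m\le k$ and unnormalized vectors $u_j$. With $|\phi_j\rangle=(\langle u_j|\otimes I)|\psi\rangle$ we have
\begin{equation}
(G\otimes I)|\psi\rangle=\sum_{j=1}^m|u_j\rangle|\phi_j\rangle .
\end{equation}
Positivity of $\Lambda$ gives $\Lambda(|u_j\rangle\langle u_j|)\le\Lambda(G)=\varrho_B$. The Cauchy-Schwarz inequality then yields
\begin{eqnarray}
\big\|\varrho_{AB}^{1/2}(G\otimes I)|\psi\rangle\big\|^2
&\le&m\sum_j\big\|\varrho_{AB}^{1/2}|u_j\rangle|\phi_j\rangle\big\|^2\nonumber\\
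&=&m\sum_j\langle\phi_j|\Lambda(|u_j\rangle\langle u_j|)|\phi_j\rangle\nonumber\\
&\le&k\sum_j\langle\phi_j|\varrho_B|\phi_j\rangle\nonumber\\
&=&k\,\langle\psi|G\otimes\varrho_B|\psi\rangle .
\end{eqnarray}
Now $\varrho_{AB}^{1/2}=\varrho_{AB}^{1/2}(\Pi\otimes I)$ and $\Pi=\sum_ap_aG_a$. By convexity of the squared norm,
\begin{eqnarray}
\langle\psi|\varrho_{AB}|\psi\rangle
&\le&\sum_ap_a\big\|\varrho_{AB}^{1/2}(G_a\otimes I)|\psi\rangle\big\|^2\nonumber\\
&\le&k\,\langle\psi|\Pi\otimes\varrho_B|\psi\rangle .
\end{eqnarray}
Since $\Pi\le I$ and $|\psi\rangle$ is arbitrary, Eq.~(\ref{main}) follows. \hfill $\square$

For $r\le3$, Eq.~(\ref{main}) is the reduction criterion \cite{HH}. That case can also be deduced from Ref.~\cite{Car}, since a state violating the criterion can be locally filtered to an entangled two-qubit state. For general $r$, Theorem 1 gives the complete trade-off.

\textit{Theorem 2.} Let $1\le r\le d^2$. Over all states with $\rank\mathcal R(\varrho_{AB})\le r$,
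\begin{equation}\label{stair}
\max F=\frac{\lfloor\sqrt r\rfloor}{d},\qquad \max I_c=\log\lfloor\sqrt r\rfloor .
\end{equation}
In particular, a state is useful for AAQPT whenever
\begin{equation}\label{thr}
F>1-\frac1d\qquad\text{or}\qquad I_c>\log(d-1),
\end{equation}
and useless states attain both thresholds.

\textit{Proof.---}
Put $k=\lfloor\sqrt r\rfloor$. A maximally entangled vector has $\langle\Phi|I\otimes\varrho_B|\Phi\rangle=d^{-1}\sum_i\langle f_i|\varrho_B|f_i\rangle\le1/d$, so Theorem 1 gives $F\le k/d$. Theorem 1 and operator monotonicity of the logarithm give
\begin{equation}
I_c=\tr\,\varrho_{AB}\big[\log\varrho_{AB}-\log(I\otimes\varrho_B)\big]\le\log k .
\end{equation}
The pure state $k^{-1/2}\sum_{i=0}^{k-1}|ii\rangle$ has operator Schmidt rank $k^2\le r$ and attains both values. The useless states are those of rank at most $d^2-1$, and $\lfloor\sqrt{d^2-1}\rfloor=d-1$. \hfill $\square$

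Thus losing just one of the $d^2$ singular values of $\mathcal R(\varrho_{AB})$ lowers the attainable $F$ and $I_c$ as much as removing a whole level of $A$, which loses $2d-1$ of them.

Requiring marginals of full rank does not lower the threshold for $F$. For $t>0$, consider the state on $\mathbb C^d\otimes\mathbb C^d$
\begin{eqnarray}
\omega_t&=&\frac{|v_t\rangle\langle v_t|+t^2\big(|01\rangle\langle01|+|10\rangle\langle10|\big)}{d-2+4t^2},\label{omega}\\
|v_t\rangle&=&t\big(|00\rangle+|11\rangle\big)+\sum_{i=2}^{d-1}|ii\rangle .\nonumber
\end{eqnarray}
Both marginals have full rank. The state is useless because $\Lambda(|0\rangle\langle0|)=\Lambda(|1\rangle\langle1|)$. Its overlap with $d^{-1/2}\sum_i|ii\rangle$ is
\begin{equation}\label{overlap}
\frac{(d-2+2t)^2}{d\,(d-2+4t^2)},
\end{equation}
which equals $1-1/d$ at $t=1/2$.

The bound on $F$ also survives local processing. Local operations and classical communication on one copy, even with postselection, produce a mixture of states proportional to $(L\otimes L')\varrho_{AB}(L\otimes L')^\dag$. None of these has a larger operator Schmidt rank than $\varrho_{AB}$. An output on $\mathbb C^D\otimes\mathbb C^D$ therefore has singlet fraction at most $\lfloor\sqrt r\rfloor/D$. By the relation $f=(dF+1)/(d+1)$ between the optimal teleportation fidelity and the optimal singlet fraction \cite{HHH}, any state that teleports a $d$-level system with average fidelity above $d/(d+1)$ is useful for AAQPT.

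\section{Maximal Schmidt number is not sufficient for characterizing quantum channels}
The Schmidt number of a state is the least $k$ for which it is a mixture of pure states of Schmidt rank at most $k$. Such a state obeys $\varrho_{AB}\le k\,I\otimes\varrho_B$ \cite{TH}. One might therefore try to explain Theorem 1 by a bound $\lfloor\sqrt r\rfloor$ on the Schmidt number, which would make every state of Schmidt number $d$ faithful. That conclusion holds for pure states and for $d=2$ \cite{Car}. It is also consistent with the two-qutrit examples of Ref.~\cite{Lu}, which have Schmidt number two: the first by its definition, and the second because its partial transpose is positive \cite{YLT}. Nevertheless it fails for every $d\ge3$.

\textit{Theorem 3.} Let $d\ge3$, and let $m$ be an integer with $1\le m\le d/3$. There is a state on $\mathbb C^d\otimes\mathbb C^d$ of Schmidt number $d$ with
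\begin{equation}
\rank\mathcal R(\varrho_{AB})\le d^2-m^2,\qquad F\ge\frac{d}{d+2\sqrt2\,m}.
\end{equation}
In particular, this state is useless for AAQPT.

The construction uses a classical space of nilpotent matrices that cannot be simultaneously triangularized (see Ref.~\cite{MOR}). The Schmidt number is read off from the range of the state, as in Refs.~\cite{SBL,JL}.

\textit{Proof.---}
On $\mathbb C^3$ define
\begin{equation}
T_1=|0\rangle\langle1|+|1\rangle\langle2|,\qquad T_2=|1\rangle\langle0|-|2\rangle\langle1| .
\end{equation}
Write $\mathbb C^d=(\mathbb C^3\otimes\mathbb C^m)\oplus\mathbb C^{d-3m}$ and put $N_a=(T_a\otimes I_m)\oplus0$. For a matrix $K$ let $|K\rangle=(K\otimes I)\sum_i|ii\rangle$, a vector whose Schmidt rank is the rank of $K$. Since $\langle N_a|N_a\rangle=2m$,
\begin{equation}\label{state}
\varrho_{AB}=\frac{|I\rangle\langle I|+\frac1{\sqrt2}\big(|N_1\rangle\langle N_1|+|N_2\rangle\langle N_2|\big)}{d+2\sqrt2\,m}
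\end{equation}
is a state. Since $\langle I|N_a\rangle=\tr N_a=0$, its overlap with $|I\rangle/\sqrt d$ is $d/(d+2\sqrt2\,m)$.

Every vector in a pure-state decomposition of $\varrho_{AB}$ lies in its range, so it has the form $|zI+aN_1+bN_2\rangle$. At least one of these vectors has $z\ne0$, for otherwise $\langle I|\varrho_{AB}|I\rangle$ would vanish. We have
\begin{equation}
\det\begin{pmatrix}z&a&0\\ b&z&a\\ 0&-b&z\end{pmatrix}=z(z^2+ab)-abz=z^3,
\end{equation}
so $\det(zI+aN_1+bN_2)=z^d$. A vector with $z\neq0$ thus has Schmidt rank $d$, and the Schmidt number of $\varrho_{AB}$ is $d$.

It remains to bound the rank. The identity $\tr_A[(X\otimes I)|K\rangle\langle K|]=(K^\dag XK)^T$ shows that $\Lambda(X)=0$ if and only if
\begin{equation}\label{kernel}
N_1^\dag XN_1+N_2^\dag XN_2=-\sqrt2\,X .
\end{equation}
For $W=\mathrm{diag}(w_0,w_1,w_2)$ one finds
\begin{equation}
T_1^\dag WT_1+T_2^\dag WT_2=\mathrm{diag}(w_1,\,w_0+w_2,\,w_1).
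\end{equation}
For $W=\mathrm{diag}(1,-\sqrt2,1)$ the right side equals $-\sqrt2\,W$. Hence $X=(W\otimes Y)\oplus0$ solves Eq.~(\ref{kernel}) for every $m\times m$ matrix $Y$, and the kernel of $\Lambda$ has dimension at least $m^2$. \hfill $\square$

Channels that the state (\ref{state}) cannot distinguish are easy to exhibit. Take a nonzero Hermitian $X$ in the kernel of $\Lambda$ and a nonzero traceless Hermitian $Z$. The maps
\begin{equation}
\mathcal E_\pm(\sigma)=\tr(\sigma)\,I/d\pm\epsilon\,\tr(X\sigma)\,Z
\end{equation}
preserve the trace, and their Choi matrices $I\otimes I/d\pm\epsilon Z\otimes X^T$ are positive for small $\epsilon>0$. They are distinct channels with the same output $(I/d)\otimes\varrho_B$.

For $m=1$, Theorem 3 gives useless states of maximal Schmidt number whose singlet fraction tends to one as $d$ grows. For $m=\lfloor d/3\rfloor$, the state misses at least $\lfloor d/3\rfloor^2$ of the $d^2$ operator directions, asymptotically one ninth of them. Together with Ref.~\cite{Car}, the theorem shows that maximal Schmidt number implies faithfulness if and only if $d=2$.

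\section{Extracting channel information from imperfect input states}
For a channel $\mathcal E$ with Kraus operators $K_j$, the matrix $M=\sum_jK_j\otimes K_j^*$ is recovered from a faithful input as \cite{Lu}
\begin{equation}\label{M}
M=\mathcal R\big((\mathcal E\otimes\mathrm{id})(\varrho_{AB})\big)\,\mathcal R(\varrho_{AB})^{-1},
\end{equation}
with the Moore-Penrose inverse if $n>d$. Let $s$ be the smallest of the $d^2$ singular values of $\mathcal R(\varrho_{AB})$. Realignment preserves the Hilbert-Schmidt norm. For a known input, an error $\Delta$ in the output state therefore changes $M$ by at most $\|\Delta\|_2/s$ in that norm. The amplification factor $1/s$ is a standard figure of merit \cite{Xiao,Singh}. We now find its worst value at a given singlet fraction.

We start with notation shared by the next two proofs. Write an operator as $X_1+iX_2$ with $X_1,X_2$ Hermitian. Its squared norm is $\|X_1\|_2^2+\|X_2\|_2^2$, and the squared norm of its image under $\Lambda$ splits in the same way. Hence there is a Hermitian $X$ with $\|X\|_2=1$ and $\|\Lambda(X)\|_2=s$. Diagonalize it as
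\begin{equation}
X=\sum_{i=1}^dx_i|e_i\rangle\langle e_i|,\qquad x_1\ge\dots\ge x_d .
\end{equation}
A maximally entangled vector has a Schmidt decomposition in every orthonormal basis of $A$. We may thus write one that attains $F$ as $d^{-1/2}\sum_i|e_i\rangle|f_i\rangle$. Extend $\{f_i\}$ to an orthonormal basis of $B$, and define the probabilities
\begin{equation}
P_{ij}=\langle e_if_j|\varrho_{AB}|e_if_j\rangle,\qquad q_i=P_{ii}.
\end{equation}
The triangle inequality for the vectors $\varrho_{AB}^{1/2}|e_if_i\rangle$ gives
\begin{equation}\label{tri}
\sqrt{dF}\le\sum_{i=1}^d\sqrt{q_i}.
\end{equation}

\textit{Theorem 4.} Every state with singlet fraction $F\ge1-1/d$ satisfies
\begin{equation}\label{smin}
s\ge\frac1d\Big(\sqrt F-\sqrt{(d-1)(1-F)}\Big)^2 .
\end{equation}
For each $F\in[1-1/d,1]$, some pure state attains equality.

\textit{Proof.---}
Since $d^2s^2\le\tr\varrho_{AB}^2\le1$, we have $s\le1/d$. The function $g(u)=\sqrt u+\sqrt{(d-1)(1-u)}$ is increasing on $[0,1/d]$. We claim that
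\begin{equation}\label{claim}
\sum_i\sqrt{q_i}\le g(s).
\end{equation}
If $q_j\le s$ for some $j$, the Cauchy-Schwarz inequality on the other $d-1$ terms gives $\sum_i\sqrt{q_i}\le g(q_j)\le g(s)$.

Suppose instead that all $q_i>s$. The operator $X'=\sum_{j=1}^dx_j|f_j\rangle\langle f_j|$ has $\|X'\|_2=1$, so
\begin{equation}
\sum_{i,j=1}^dx_ix_jP_{ij}=\tr[X'\Lambda(X)]\le s .
\end{equation}
Using $\sum_ix_i^2=1$, we rewrite this as
\begin{equation}\label{quad}
\sum_{i=1}^dx_i^2(q_i-s)\le-\sum_{\substack{i,j=1\\ i\ne j}}^dx_ix_jP_{ij}.
\end{equation}
The left side is positive, which forces $x_1>0>x_d$. Put
\begin{equation}
\eta=1-\sum_iq_i,\quad\alpha=\sqrt{q_1-s},\quad\beta=\sqrt{q_d-s}.
\end{equation}
The right side of Eq.~(\ref{quad}) is at most $x_1|x_d|\eta$. The left side is at least $x_1^2\alpha^2+x_d^2\beta^2\ge2x_1|x_d|\alpha\beta$. Therefore $\eta\ge2\alpha\beta$.

The function $h(u)=\sqrt{s+u^2}$ is convex, so $h(\alpha)+h(\beta)\le h(0)+h(\alpha+\beta)$. With $2\alpha\beta\le\eta$, this gives
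\begin{equation}
\sqrt{q_1}+\sqrt{q_d}\le\sqrt s+\sqrt{q_1+q_d+\eta-s}.
\end{equation}
The $d-1$ numbers $q_2,\dots,q_{d-1}$ and $q_1+q_d+\eta-s$ sum to $1-s$. Their square roots thus sum to at most $\sqrt{(d-1)(1-s)}$, which proves Eq.~(\ref{claim}).

To solve for $s$, write $s=\sin^2\theta$ and $1/d=\sin^2\theta_0$ with $0\le\theta\le\theta_0\le\pi/4$. Equations~(\ref{tri}) and (\ref{claim}) become $\sqrt F\le\cos(\theta_0-\theta)$, so
\begin{equation}
\theta\ge\theta_0-\arccos\sqrt F .
\end{equation}
The right side is nonnegative when $F\ge1-1/d$. Taking the squared sine of both sides gives Eq.~(\ref{smin}).

For equality, take $\sum_i\sqrt{\lambda_i}|ii\rangle$ with one $\lambda_i$ equal to $u\in[0,1/d]$ and the others equal to $(1-u)/(d-1)$. Its realigned matrix has singular values $\sqrt{\lambda_i\lambda_j}$, so $s=u$. Its singlet fraction is $g(u)^2/d$, which covers $[1-1/d,1]$ as $u$ varies. \hfill $\square$

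For $d=2$, the bound reads $s\ge\frac12-\sqrt{F(1-F)}$. As an illustration, Ref.~\cite{Lu} reports a root fidelity of $0.974$ between its input and a Bell state. This central value alone implies $s>0.279$. The amplification factor is then below $3.6$, compared with $2$ for a perfect Bell state, whatever the form of the noise.

An imperfect input often arises when one half of a maximally entangled pair passes through a noisy channel. The other marginal then remains maximally mixed, and more noise can be tolerated if $d\ge3$.

\textit{Theorem 5.} A state on $\mathbb C^d\otimes\mathbb C^d$ with at least one maximally mixed marginal is useful for AAQPT whenever
\begin{equation}\label{thr2}
F>\Big(1-\frac{2-\sqrt2}{d}\Big)^2 .
\end{equation}
A useless state with both marginals maximally mixed attains this threshold.

\textit{Proof.---}
Exchanging $A$ and $B$ changes neither $F$ nor the operator Schmidt rank, so assume $\varrho_B=I/d$. Suppose that the state is useless. Then $\Lambda(X)=0$, and for every $j$,
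\begin{equation}
\sum_ix_iP_{ij}=0,\qquad\sum_iP_{ij}=\frac1d .
\end{equation}
We may choose the sign of $X$ so that $x_1>0$. If $x_d\ge0$, the first equation with $j=1$ gives $q_1=0$. If $x_d<0$, the cases $j=1$ and $j=d$ give
\begin{eqnarray}
x_1q_1+x_d(1/d-q_1)&\le&0,\nonumber\\
x_dq_d+x_1(1/d-q_d)&\ge&0 .
\end{eqnarray}
Subtracting, we get $(x_1-x_d)(q_1+q_d-1/d)\le0$. Since every $q_i\le1/d$, we have $q_1+q_d\le1/d$ in both cases. Equation~(\ref{tri}) now yields
\begin{equation}
\sqrt{dF}\le\frac{\sqrt2+d-2}{\sqrt d},
\end{equation}
so Eq.~(\ref{thr2}) fails. The useless state (\ref{omega}) with $t=1/\sqrt2$ has both marginals equal to $I/d$, and by Eq.~(\ref{overlap}) it attains the threshold. \hfill $\square$

Applied to Choi states, Theorem 5 says that a channel on a $d$-level system is invertible as a linear map whenever its entanglement fidelity exceeds the right side of Eq.~(\ref{thr2}), and that no smaller value suffices.

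\section{Discussions and conclusions}
Theorem 2 is also informative below the threshold, where it reads $r\ge\lceil dF\rceil^2$. Caiaffa and Piani showed that an input of operator Schmidt rank $r$ allows complete process tomography when it is preprocessed on $A$ by $\lceil d^2/r\rceil$ suitable channels, one per setting \cite{CP2}. An input of singlet fraction $F$ therefore needs at most $\big\lceil d^2/\lceil dF\rceil^2\big\rceil$ settings.

Two questions remain open. First, our bound under local processing concerns one copy, and we do not know whether $\log(d-1)$ also bounds the distillable entanglement of useless states. Second, Theorem 3 reaches operator Schmidt rank at most about $8d^2/9$ at Schmidt number $d$. We do not know whether rank $o(d^2)$ is possible.

In conclusion, the entangled states that are useless for AAQPT, whose existence was shown in Ref.~\cite{Lu}, have singlet fraction at most $1-1/d$ and coherent information at most $\log(d-1)$, and both values are attained. Both bounds follow from the inequality $\varrho_{AB}\le\lfloor\sqrt r\rfloor I\otimes\varrho_B$. Above the threshold, the singlet fraction alone gives an optimal guarantee on the stability of the reconstruction. The Schmidt number, in contrast, can be maximal for a useless state in every dimension $d\ge3$.

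\begin{thebibliography}{99}
\bibitem{CN} I. L. Chuang and M. A. Nielsen, J. Mod. Opt. \textbf{44}, 2455 (1997).
\bibitem{PCZ} J. F. Poyatos, J. I. Cirac, and P. Zoller, Phys. Rev. Lett. \textbf{78}, 390 (1997).
\bibitem{DL} G. M. D'Ariano and P. Lo Presti, Phys. Rev. Lett. \textbf{91}, 047902 (2003).
\bibitem{Alt} J. B. Altepeter \textit{et al.}, Phys. Rev. Lett. \textbf{90}, 193601 (2003).
\bibitem{LJ} S. H. Lie and H. Jeong, arXiv:2206.05899.
\bibitem{GMY} O. G\"uhne, Y. Mao, and X.-D. Yu, arXiv:2008.05961.
\bibitem{Lu} G.-D. Lu, Z. Zhang, Y. Dai, Y.-L. Dong, and C.-J. Zhang, Ann. Phys. (Berlin) \textbf{534}, 2100550 (2022); arXiv:2208.05132.
\bibitem{CW} K. Chen and L.-A. Wu, Quantum Inf. Comput. \textbf{3}, 193 (2003).
\bibitem{Rud} O. Rudolph, Phys. Rev. A \textbf{67}, 032312 (2003).
\bibitem{Singh} G. Singh, arXiv:2605.19182.
\bibitem{CP1} M. Caiaffa and M. Piani, Phys. Rev. A \textbf{97}, 032334 (2018).
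\bibitem{Xiao} S. Xiao, Y. Wang, D. Dong, and J. Zhang, arXiv:2310.20421.
\bibitem{BJ} Z. Bao and D. F. V. James, arXiv:2312.14901.
\bibitem{CP2} M. Caiaffa and M. Piani, arXiv:1808.10835.
\bibitem{Car} D. Cariello, Quantum Inf. Comput. \textbf{15}, 812 (2015); see also D. Cariello, arXiv:2004.04226.
\bibitem{Bar} A. I. Barvinok, Discrete Comput. Geom. \textbf{13}, 189 (1995).
\bibitem{Pat} G. Pataki, Math. Oper. Res. \textbf{23}, 339 (1998).
\bibitem{DLP} G. M. D'Ariano, P. Lo Presti, and P. Perinotti, J. Phys. A \textbf{38}, 5979 (2005).
\bibitem{HH} M. Horodecki and P. Horodecki, Phys. Rev. A \textbf{59}, 4206 (1999).
\bibitem{HHH} M. Horodecki, P. Horodecki, and R. Horodecki, Phys. Rev. A \textbf{60}, 1888 (1999).
\bibitem{TH} B. M. Terhal and P. Horodecki, Phys. Rev. A \textbf{61}, 040301(R) (2000).
\bibitem{YLT} Y. Yang, D. H. Leung, and W.-S. Tang, Linear Algebra Appl. \textbf{503}, 233 (2016).
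\bibitem{MOR} B. Mathes, M. Omladi\v{c}, and H. Radjavi, Linear Algebra Appl. \textbf{149}, 215 (1991).
\bibitem{SBL} A. Sanpera, D. Bru{\ss}, and M. Lewenstein, Phys. Rev. A \textbf{63}, 050301(R) (2001).
\bibitem{JL} N. Johnston and B. Lovitz, arXiv:2609.11849.
\end{thebibliography}

\end{document}
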